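\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{Conj}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\cL{\mathcal L}
\def\cQ{\mathcal Q}
\def\cB{\mathcal B}
\def\1{{\bf 1}}

\begin{document}

\title{Difference sets and polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B30; Secondary 11L07, 11P55}
\begin{abstract}
Let $h$ be an integer polynomial of degree $k\geq2$, in any number of
variables, which has a root modulo every positive integer. If no two
distinct elements of $A\subseteq\{1,\ldots,N\}$ differ by a value of
$h$, then $|A|\ll_k\|h\|N^{1-\sigma}$. Here $\|h\|$ is the sum of the
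absolute values of the coefficients, and $\sigma>0$ depends only on
$k$. If instead $h$ contains the term $x_1^k$ with coefficient $1$ and
$m$ is the least modulus to which it has no root, then the largest
density of a set with no such difference lies between $1/m$ and
$O_k(m^{-\sigma})$.
\end{abstract}
\maketitle

\section{Introduction}

For $h\in\Z[x_1,\ldots,x_\ell]$, call a set of integers
\emph{$h$-free} if no two distinct elements of it differ by an element
of $h(\Z^\ell)$. Write $[N]=\{1,\ldots,N\}$ and
$$
D(h,N)=\max\{|A|:\,A\subseteq[N]\text{ is $h$-free}\}.
$$
If $h$ has no root modulo $m$, then the multiples of $m$ form an
$h$-free set. So $D(h,N)=o(N)$ requires $h$ to be \emph{intersective},
that is, to have a root modulo every positive integer.

Furstenberg \cite{Furstenberg} and S\'ark\"ozy \cite{Sarkozy} proved
that $D(x^2,N)=o(N)$, and Kamae and Mend\`es France \cite{KMF} extended
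this to intersective polynomials in one variable. Quantitative bounds
can be found in \cite{Lucier}, \cite{Rice}, \cite{BM}, \cite{GS} and
\cite{Adajar}. Recently OpenAI obtained a power saving, first for the
squares \cite{O1} and then in the following form \cite{O2}:

\begin{Thm}
\label{onevar}
If $h\in\Z[x]$ is intersective of degree $k\geq2$, then
$D(h,N)\ll_hN^{1-c_k}$, where $c_k>0$ depends only on $k$.
\end{Thm}

A polynomial in several variables with an integer zero can be
restricted to a line through that zero, and then Theorem \ref{onevar}
applies. In general, however, the zeros exist only locally, and
$h(\Z^\ell)$ need not contain the image of any intersective polynomial
in one variable \cite[Section 1.2]{DR}. Lyall and Rice \cite{LR}
suggested that the results for one variable should have analogues for
every intersective polynomial in several variables. They singled out
$x^3+y^3-p$, where $p\equiv1\pmod{90090}$ is a prime which is not a sum
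of two cubes. Under a nonsingularity hypothesis, which they call the
strongly Deligne condition, Doyle and Rice \cite{DR} proved:

\begin{Thm}
\label{deligne}
If $\ell\geq2$ and $h\in\Z[x_1,\ldots,x_\ell]$ is strongly Deligne of
degree $k\geq2$, then $D(h,N)\ll_hN\exp(-c_h(\log N)^\kappa)$, where
$\kappa=1/((k-1)^2+1)$ for $\ell=2$ and $\kappa=1/2$ for $\ell\geq3$.
\end{Thm}

They left open whether a bound of this shape holds even for all
intersective $h$ with squarefree top-degree part. For arbitrary
intersective $h$, they observed that the methods of \cite{Rice} and
\cite{BM} give $N(\log N)^{-c\log\log\log N}$.

We shall prove a power saving for every intersective polynomial. Let
$\|h\|$ be the sum of the absolute values of the coefficients of $h$.

\begin{Thm}
\label{main}
For each $k\geq2$ there are $\sigma=\sigma(k)>0$ and $C=C(k)$ such that
$$
D(h,N)\leq C\|h\|N^{1-\sigma}
$$
for all $\ell,N\geq1$ and every intersective
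$h\in\Z[x_1,\ldots,x_\ell]$ of degree $k$.
\end{Thm}

Neither constant depends on the number of variables. Some power of
$\|h\|$ is needed, as $h=Nx^k$ shows.

\begin{Cor}
Let $h$ be as in Theorem \ref{main}. If $N>(C\|h\|r)^{1/\sigma}$, then
every $r$-colouring of $[N]$ has two distinct elements of the same
colour whose difference is a value of $h$.
\end{Cor}
\begin{proof}
The largest colour class has at least $N/r>C\|h\|N^{1-\sigma}$
elements.
\end{proof}

The proof also applies when a local obstruction is present. If $h$ is
not intersective, let $m(h)$ be the least modulus to which it has no
root, and let $\delta(h)=\limsup_{N\to\infty}D(h,N)/N$. We show that
$m(h)$ determines $\delta(h)$ up to a power.

\begin{Thm}
\label{localglobal}
Let $h\in\Z[x_1,\ldots,x_\ell]$ have degree $k\geq2$ and not be
intersective. Suppose that the coefficient of $x_1^k$ is $1$, or that
$\ell=1$ and the nonconstant coefficients of $h$ have no common prime
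factor. Then
$$
m(h)^{-1}\leq\delta(h)\ll_k m(h)^{-\sigma}.
$$
\end{Thm}

A hypothesis on the coefficients is necessary. For $h=n!\,(x^2+1)$ we
have $m(h)>n$, but the integers $t$ with $3\mid\lfloor t/n!\rfloor$
form an $h$-free set of density $1/3$.

We use the method of \cite{O1} and \cite{O2}. The reflection positive
laws, the Fourier lifts, the signed kernel and the contraction between
scales all come from those papers, and we give full proofs of the
versions needed here. In \cite{O2} the laws are attached to Lucier's
auxiliary polynomials \cite{Lucier}, which come from one polynomial on
one line. In several variables the line has to move whenever we pass
to a progression, and this changes its set of values modulo all the
other primes. We deal with this in two steps. First, we find a class of
polynomials, nonconstant modulo every prime on every line in a fixed
direction, which is closed under passing to progressions (Lemma
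\ref{rescale}). Second, we construct a kernel in which different primes
use different lines (Lemma \ref{kernel}). The induction can then be run
over all suitable laws and polynomials at once. Roots of $h$ are used
only in Lemma \ref{rescale}, and this is what yields Theorem
\ref{localglobal}.

Our argument does not reach the following two statements. The case
$\ell=1$ of the first is proved in \cite{O3}, and weaker bounds for
certain $h$ in several variables are given in \cite{DR2}.

\begin{Conj}
If a nonconstant $h\in\Z[x_1,\ldots,x_\ell]$ has a root with unit
coordinates modulo every integer, then a subset of $[N]$ with no
nonzero difference $h(p_1,\ldots,p_\ell)$, with all $p_i$ prime, has
$O_h(N^{1-c})$ elements for some $c=c(h)>0$.
\end{Conj}
\begin{Conj}
If a nonconstant polynomial map $h:\Z^\ell\to\Z^n$ has a zero modulo
every integer, then a subset of $[N]^n$ with no nonzero difference in
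$h(\Z^\ell)$ has $O_h(N^{n-c})$ elements for some $c=c(h)>0$.
\end{Conj}

Sections 2 and 3 contain the lemmas, and Theorems \ref{main} and
\ref{localglobal} are proved in Section 4. From now on $k\geq2$ is
fixed. Implied constants, and the meaning of ``large'', depend only on
$k$ and, where it occurs, on an arbitrarily small $\epsilon>0$.

\section{Some Lemmas on Polynomials and Exponential Sums}

Write $e(x)=e^{2\pi ix}$, and let $\omega(q)$ be the number of prime
factors of $q$. For $\xi\in\Q/\Z$, let $q(\xi)$ be its denominator, and
write $\xi=\sum_p\xi_p$ with $q(\xi_p)$ a power of $p$. For
$f:[N]\to\C$ put
$$
\hat f(\xi)=\frac1N\sum_{n=1}^Nf(n)e(-\xi n).
$$
We shall use the large sieve inequality \cite{MV}
\begin{equation}
\label{sieve}
\sum_{q(\xi)\leq Q}\bigg|\sum_{n=1}^La_ne(\xi n)\bigg|^2\leq
(L+Q^2)\sum_{n=1}^L|a_n|^2.
\end{equation}
Let $P=P(k)>k$ be the constant of Lemma \ref{laws} below, and set
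$$
W=\prod_{p<P}p^{4k},\qquad\gamma=\frac1{40k},\qquad
\eta=\frac{2^{-k}}{80k^2}.
$$

We write the variables as $(x,y)$, where $x=x_1$ and
$y=(x_2,\ldots,x_\ell)$. Call $g\in\Z[x,y]$ \emph{normal} if it has
degree $k$, its coefficient of $x^k$ is positive, and $g(x,y)$ is a
nonconstant element of $\F_p[x]$ for every prime $p$ and every
$y\in\Z^{\ell-1}$. For $1\leq T\leq\infty$, say that $g$ has
\emph{level} $T$ if it has a root modulo every prime power not
exceeding $T$. Thus the intersective polynomials are those of level
$\infty$. Define
$$
R_p(g)=\{g(x,y):\,(x,y)\in\F_p^\ell,\ \partial_xg(x,y)\neq0\}
\subseteq\F_p.
$$

\begin{Lem}
\label{rescale}
{\rm(i)} If $h$ is intersective of degree $k$, then there are a normal
intersective $g$ and a positive integer $M\ll\|h\|$ such that
$\|g\|\ll\|h\|^{3k+1}$ and $Mg(\Z^\ell)\subseteq\pm h(\Z^\ell)$.

{\rm(ii)} Let $g$ be normal of level $T$, and let $t$ be a positive
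integer with $t^k\leq T$. Then there are a normal $g'$ of level $T/t^k$
and a positive integer $M$ with $t\mid M\mid t^k$, such that
$$
\|g'\|\leq t^{k(k+2)}\|g\|,\qquad Mg'(\Z^\ell)\subseteq g(\Z^\ell),
$$
and $R_p(g)=MR_p(g')$ for every $p\nmid t$.
\end{Lem}
\begin{proof}
Both parts use the following step. Let $g$ have degree $k$, level $T$
and a positive coefficient of $x^k$. Let $p$ be a prime and
$i\in\{0,1\}$. Choose a point $(x_p,y_p)$ with $p$-adic integer
coordinates at which $g$ is divisible by every power of $p$ not
exceeding $T$. Let $p^j$ be the largest power of $p$ dividing all the
nonconstant coefficients of $g(x_p+p^ix,y_p)$, and suppose that
$p^j\leq T$. Take $n>j$ and an integer point
$(x_0,y_0)\equiv(x_p,y_p)\pmod{p^n}$ with coordinates in $[0,p^n)$. Put
$$
g'(x,y)=p^{-j}g(x_0+p^ix,\,y_0+p^ny).
$$
Coefficientwise, $p^jg'(x,y)\equiv g(x_p+p^ix,y_p)\pmod{p^n}$. Hence
$g'$ has integer coefficients, and modulo $p$ it is a nonconstant
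polynomial in $x$ alone. It takes the value $p^{-j}g(x_p,y_p)$ at a
$p$-adic integer point. At any other prime the substitution is
invertible, so it preserves both the existence of roots and the
property of being nonconstant in $x$ for all $y$. In particular $g'$
has level $T/p^j$. Also
$$
\|g'\|\leq(2p^n)^k\|g\|\leq p^{(n+1)k}\|g\|.
$$

For (ii), apply this step with $i=1$ and $n=k+1$ to each prime factor
of $t$, counted with multiplicity. Normality gives $1\leq j\leq k$ each
time. Let $M$ be the product of the numbers $p^j$. Then
$Mg'(x,y)=g(x_*+tx,y_*+t^{k+1}y)$ for some integer point $(x_*,y_*)$,
and all the assertions follow.

For (i), the top-degree part of $h$ is nonzero at $(1,v)$ for some
$v\in\{0,\ldots,k\}^{\ell-1}$. Replace $h$ by $\pm h(x,y+vx)$. This
multiplies $\|h\|$ by at most $(k+1)^k$, and we may now assume that the
coefficient $a$ of $x^k$ is positive. The condition in the definition
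of normality holds at every $p\nmid a$. For each $p\mid a$, apply the
step with $i=0$ and $n=v_p(a)+1$, noting that $j\leq v_p(a)$. We obtain
$M\mid a$ and $\|g\|\leq a^{3k}\|h\|$.
\end{proof}

For the rest of this section $g$ is normal. If $u$ is a periodic
function on $\Z^\ell$, let $\E u$ be its mean, and put
$$
S(u,\xi)=\E\big(u(x,y)e(\xi g(x,y))\big).
$$
For a complex measure $\pi$ on $\F_p$ and $p\xi=0$, write
$\tilde\pi(\xi)=\sum_t\pi(t)e(\xi t)$ and $\|\pi\|=\sum_t|\pi(t)|$.

\begin{Lem}
\label{hensel}
{\rm(i)} There are an integer $c=c(g)$ and a function $u_W\geq0$ of
period $W$ and mean $1$ with the following property. If all prime
factors of $q(\xi)$ are less than $P$, then $S(u_W,\xi)=e(c\xi)$ when
$W\xi=0$, and $S(u_W,\xi)=0$ otherwise.

{\rm(ii)} For any complex measure $\pi$ on $R_p(g)$, there is a
function $u$ of period $p$ with $\E|u|=\|\pi\|$, such that
$S(u,\xi)=\tilde\pi(\xi)$ when $p\xi=0$, and $S(u,\xi)=0$ when
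$q(\xi)=p^j$ with $j\geq2$.
\end{Lem}
\begin{proof}
Suppose that $v_p(\partial_xg(x_0,y_0))=\nu<n$. For
$y\equiv y_0\pmod{p^{n+\nu}}$, Taylor's formula gives
$$
g(x_0+p^nx,y)=g(x_0,y)+p^{n+\nu}(wx+p\phi(x)),
$$
where $p\nmid w$ and $\phi\in\Z[x]$. The map $x\mapsto wx+p\phi(x)$
permutes the residues modulo each power of $p$. So on the class
$x\equiv x_0\pmod{p^n}$, $y\equiv y_0\pmod{p^{n+\nu}}$, the values of
$g$ are $p$-adically equidistributed in the class of $g(x_0,y_0)$
modulo $p^{n+\nu}$. Taking $\nu=0$ and $n=1$ proves (ii) for a point
mass. The general case follows by linearity.

Next, $\partial_xg(x,0)$ has a coefficient of valuation at most
$v_p(k!)$. By interpolation, $(k-1)!$ times this coefficient is an
integer combination of the values at $x=0,\ldots,k-1$. So one of these
values has valuation $\nu<2k$. Apply the above with $n=4k-\nu$ for each
$p<P$, and let $u_W$ be the normalized indicator function of the
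intersection of the resulting classes. This proves (i).
\end{proof}

\begin{Lem}
\label{hua}
If $u$ has period $m$, then $S(u,\xi)\ll m\,q(\xi)^{-\gamma}\,\E|u|$.
\end{Lem}
\begin{proof}
Hua's estimate \cite[Theorem 7.1]{Vaughan} says that
$$
\sum_{x=1}^qe((a_1x+\cdots+a_kx^k)/q)\ll q^{1-1/k+\epsilon}
\qquad\text{if }(q,a_1,\ldots,a_k)=1.
$$
Fix $x_0$ and $y$. By normality, the greatest common divisor of the
nonconstant coefficients of $g(x_0+mx,y)$ divides $m^k$. So the mean of
$e(\xi g(x_0+mx,y))$ over $x$ is $\ll(q(\xi)/m^k)^{-1/(2k)}$. Now
average over $x_0$ and $y$.
\end{proof}

Call a pair of functions $f_1,f_2:[N]\to\C$ \emph{separated} if
$|f_1|,|f_2|\leq1$ and if $f_1(n)f_2(n')\neq0$ implies that $n<n'$ and
$n'-n\notin g(\Z^\ell)$. Put $Z=N^{1/(20k^2)}$.

\begin{Lem}
\label{circle}
Suppose that $u$ has period $s$, that $s,\|g\|\leq N^\eta$, and that
$f_1,f_2$ are separated. Then
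$$
\sum_{q(\xi)\leq Z}S(u,\xi)\hat f_1(-\xi)\hat f_2(\xi)\ll
N^{-\eta}\,\E|u|.
$$
\end{Lem}
\begin{proof}
We may assume that $N$ is large and, by linearity, that $u$ is $s^\ell$
times the indicator function of a class $(x_0,y_0)$ modulo $s$. Take
the coordinates of $(x_0,y_0)$ in $[1,s]$. Let $a$ be the coefficient
of $x^k$ in $g$, and put $X=(N/a)^{1/k}$ and $Y=\lceil Z^3\rceil$. Our
choice of $\eta$ gives $\|g\|s^k\leq Z^{1/4}$, so $X\geq Z^{20k-1}$.
Let $y'$ be uniform on $\{0,\ldots,Y-1\}^{\ell-1}$, and define
$$
K(\alpha)=s\sum_{\substack{1\leq x\leq X\\ x\equiv x_0\,(s)}}
akx^{k-1}\,\E_{y'}e(\alpha g(x,y_0+sy')),\qquad
v(\alpha)=\sum_{n=1}^Ne(\alpha n).
$$
As in \cite[Section 2]{LiPan}, the weight makes the values of the
polynomial behave like an interval. We claim that for every real
$\alpha$,
\begin{equation}
\label{approx}
K(\alpha)=\sum_{q(\xi)\leq Z}S(u,\xi)v(\alpha-\xi)+O(N^{1-\eta}).
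\end{equation}
The fractions in the sum are $Z^{-2}$-spaced. So all except one nearest
to $\alpha$ contribute $O(Z^4)$ in total.

Suppose first that $\alpha=\xi+\theta$ with $q=q(\xi)\leq Z$ and
$|\theta|\leq Z/N$. In the range of summation,
$$
|\theta(g(x,y)-ax^k)|\leq Z\|g\|(sY)^k/X\ll1/Z.
$$
For each class modulo $sq$, comparison with an integral gives
$$
s\sum_{\substack{1\leq x\leq X\\ x\equiv x_1\,(sq)}}akx^{k-1}
e(\theta ax^k)=\frac1q\int_0^Ne(\theta t)\,dt+O(sZN/X).
$$
The integral is $v(\theta)+O(Z)$. At most $k\|g\|$ variables occur in
$g$. The corresponding coordinates of $y'$ are jointly uniform modulo
$q$, up to an error $k\|g\|q/Y\ll1/Z$ in total variation. Hence
$K(\alpha)=S(u,\xi)v(\theta)+O(N/Z)$, and \eqref{approx} follows.

Suppose next that $\alpha$ has no such approximation. Then the sum in
\eqref{approx} is $O(N/Z)$. By Dirichlet's theorem there are coprime
$r',r$ with $1\leq r\leq NZ^{-1/2}$ and
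$|ras^k\alpha-r'|\leq Z^{1/2}/N$. Our assumption on $\alpha$ forces
$r>Z^{1/2}$. For fixed $y$, the polynomial $\alpha g(x_0+sj,y)$ in $j$
has leading coefficient $as^k\alpha$. Put $J_0=2X/s$. Weyl's inequality
\cite[Lemma 2.4]{Vaughan} gives, for $J\leq J_0$,
$$
\sum_{0\leq j<J}e(\alpha g(x_0+sj,y))\ll
J_0^{1+\epsilon}\bigg(\frac1r+\frac1{J_0}+\frac r{J_0^k}
\bigg)^{2^{1-k}}\ll J_0^{1+\epsilon}Z^{-2^{-k-1}}.
$$
Since $N^\eta=Z^{2^{-k-2}}$, partial summation gives
$K(\alpha)\ll N^{1-\eta}$. This proves \eqref{approx}.

Write $K(\alpha)=\sum_jw(j)e(\alpha j)$, so that $w$ is supported on
$g(\Z^\ell)$. Let
$$
w^*(j)=\1_{[N]}(j)\sum_{q(\xi)\leq Z}S(u,\xi)e(-\xi j).
$$
By \eqref{approx} and Parseval's identity,
$$
\sum_{n,n'}f_1(n)f_2(n')\big(w^*(n'-n)-w(n'-n)\big)\ll N^{2-\eta}.
$$
Since the pair is separated, $w$ contributes nothing and $w^*$
contributes $N^2$ times the sum in the lemma.
\end{proof}

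Let $\cQ$ be the set of squarefree positive integers with no prime
factor below $P$, and let $\Xi=\{\xi:\,q(\xi)\in\cQ\}$.

\begin{Lem}
\label{kernel}
Let $N$ be large, $\|g\|\leq N^\eta$, $b\in\cQ$ and
$b\leq D\leq N^{\eta/4}$. For each $p\geq P$, let $\pi_p$ be a complex
measure on $R_p(g)$ with $\|\pi_p\|\leq1$. For $p\nmid b$, assume that
$\pi_p$ is a probability measure with
$|\tilde\pi_p(\xi)|\leq p^{-\gamma}$ whenever $q(\xi)=p$. Put
$\tilde\pi(\xi)=\prod_{p\geq P}\tilde\pi_p(\xi_p)$ for $\xi\in\Xi$.
Suppose that $f_1,f_2$ are separated and that $f_1(n)f_2(n')\neq0$
implies $n'-n\equiv c(g)\pmod W$. Then
$$
\sum_{\xi\in\Xi,\ q(\xi)\leq D}\tilde\pi(\xi)\hat f_1(-\xi)
\hat f_2(\xi)\ll bD^{-\gamma/2}.
$$
\end{Lem}
\begin{proof}
Let $u_p$ be the function given by Lemma \ref{hensel}(ii) for $\pi_p$.
For $t\in\cQ$ with $t\leq D$ and $(t,b)=1$, put
$$
u^{(t)}=u_W\prod_{p\mid b}u_p\prod_{p\mid t}(u_p-1),\qquad
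\text{and let}\qquad\kappa(\xi)=\sum_tS(u^{(t)},\xi).
$$
The function $u^{(t)}$ has period $Wbt\leq N^\eta$, and
$\E|u^{(t)}|\leq2^{\omega(t)}\leq D$. By Lemma \ref{circle},
\begin{equation}
\label{kappa}
\sum_{q(\xi)\leq Z}\kappa(\xi)\hat f_1(-\xi)\hat f_2(\xi)\ll
D^2N^{-\eta}\leq D^{-2}.
\end{equation}
By the Chinese remainder theorem,
$$
S(u^{(t)},\xi)=S\bigg(u^{(1)},\ \xi-\sum_{p\mid t}\xi_p\bigg)
\prod_{p\mid t}\big(S(u_p,\xi_p)-S(1,\xi_p)\big).
$$
This vanishes unless $t\mid q(\xi)$. Each factor in the product is
$O(q(\xi_p)^{-\gamma})$, by the hypothesis and Lemmas \ref{hensel} and
\ref{hua}. Applying Lemma \ref{hua} to the first factor as well, we get
$$
\kappa(\xi)\ll b\,O(1)^{\omega(q(\xi))}q(\xi)^{-\gamma}\ll
b\,q(\xi)^{-\gamma/2}.
$$

Write $\xi=\xi_0+\xi'$, where $\xi_0=\sum_{p<P}\xi_p$. By
Cauchy--Schwarz and \eqref{sieve}, the terms of \eqref{kappa} with
$q(\xi')>D$ contribute $O(bD^{-\gamma/2})$. If $q(\xi')\leq D$, then
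the restriction $t\leq D$ has no effect, and
$$
\kappa(\xi)=S(u_W,\xi_0)\prod_{p\geq P}S(u_p,\xi_p).
$$
This equals $e(c\xi_0)\tilde\pi(\xi')$ if $W\xi_0=0$ and $\xi'\in\Xi$,
and is zero otherwise. When $W\xi_0=0$, the congruence hypothesis gives
$$
\hat f_1(-\xi)\hat f_2(\xi)=e(-c\xi_0)\hat f_1(-\xi')\hat f_2(\xi').
$$
Since $WD\leq Z$, the terms with $q(\xi')\leq D$ add up to exactly $W$
times the sum in the lemma.
\end{proof}

\section{Some Lemmas on Fourier Lifts}

The objects in this section were introduced in \cite{O1}. We use a
smaller index set, since we need only one marked edge. Let
$$
V=(\Z/6\Z)^{129},\qquad d=|V|,\qquad v_0=(0,\ldots,0),\qquad
v_1=(2,\ldots,2).
$$
A \emph{cut} is given by a coordinate $i$ and an arc $\{r,r+1,r+2\}$ of
$\Z/6\Z$. Its half $V_+$ consists of the $v\in V$ whose $i$th
coordinate lies in the arc. Its reflection $\theta$ applies
$x\mapsto2r-1-x$ to the $i$th coordinate, and so exchanges $V_+$ with
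its complement.

A measure $\mu$ on $\F_p^V$ is \emph{reflection positive} if, for every
cut, the bilinear form
\begin{equation}
\label{form}
(\Phi,\Phi')\longmapsto\int\Phi((z_v)_{v\in V_+})\,
\Phi'((z_{\theta v})_{v\in V_+})\,d\mu(z)
\end{equation}
on real functions is symmetric and positive semidefinite. A probability
measure $\mu$ is \emph{mixing} if
$$
\bigg|\int\phi(z_v)\Phi(z)\,d\mu(z)\bigg|\leq
p^{-\gamma}\|\phi\|_2\|\Phi\|_{L^2(\mu)}
$$
whenever $v\in V$, $\phi:\F_p\to\C$ has mean zero, and $\Phi$ does not
depend on $z_v$. Here and below $\|\cdot\|_r$ refers to the uniform
probability measure. We say that $\mu$ is \emph{adapted} to
$R\subseteq\F_p$ if
$$
\mu=(1-\tau)\mu^\circ+\tau\mu^*,\qquad0\leq\tau\leq p^{-4},
$$
where
\begin{itemize}
\item $\mu^\circ$ and $\mu^*$ are probability measures invariant under
$(z_v)\mapsto(z_v+1)$;
\item $\mu$ is reflection positive, and $\mu$ and $\mu^\circ$ are
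mixing;
\item $z_{v_1}-z_{v_0}\in R$ on the support of $\mu^\circ$.
\end{itemize}
Under each of these measures every $z_v$ is uniform. Multiplying all
coordinates by $\lambda\neq0$ turns a measure adapted to $R$ into one
adapted to $\lambda R$.

\begin{Lem}
\label{laws}
There is $P=P(k)>k$ such that, for every normal $g$ and every prime
$p\geq P$, some measure on $\F_p^V$ is adapted to $R_p(g)$.
\end{Lem}
\begin{proof}
This is a version of \cite[Section 3]{O1} and \cite[Section 3]{O2}. It
is proved in the Appendix.
\end{proof}

A \emph{system} is a family $\mu=(\mu_p)_{p\geq P}$ of adapted
measures. It is a \emph{$g$-system} if each $\mu_p$ is adapted to
$R_p(g)$. We write $\mu^\circ=(\mu_p^\circ)$. Let
$\Omega=\prod_{p\geq P}\F_p$, whose characters are $z\mapsto e(\xi z)$
with $\xi\in\Xi$. For real functions $F_v$ and $F$ on $\Omega$
depending on finitely many coordinates, define
$$
\Lambda_\mu((F_v))=\int\prod_{v\in V}F_v(z_v)\,d\bigotimes_p\mu_p,
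\qquad\|F\|_\mu=\Lambda_\mu(F,\ldots,F)^{1/d},
$$
and define $\Lambda_{\mu^\circ}$ in the same way.

\begin{Lem}
\label{norm}
Let $\mu$ be a system.

{\rm(i)} We have $\Lambda_\mu(F,\ldots,F)\geq0$ and
$|\Lambda_\mu((F_v))|\leq\prod_v\|F_v\|_\mu$. Moreover $\|\cdot\|_\mu$
is a translation invariant seminorm, $|\E F|\leq\|F\|_\mu\leq\|F\|_d$,
and averaging over some of the coordinates does not increase
$\|F\|_\mu$.

{\rm(ii)} If all frequencies of one of the $F_v$ have denominator
greater than $R$, then $|\Lambda_\mu((F_v))|$ and
$|\Lambda_{\mu^\circ}((F_v))|$ are at most
$R^{-\gamma}\prod_v\|F_v\|_{2d}$.
\end{Lem}
\begin{proof}
(i) This is the chessboard argument (see \cite{FL}, \cite{CL}). A
tensor product of positive semidefinite forms is positive semidefinite,
so the product measure is reflection positive. In particular
$\Lambda_\mu(F,\ldots,F)\geq0$. For $\epsilon>0$ and a map $a:V\to V$,
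put
$$
\Delta(a)=|\Lambda_\mu((F_{a(v)})_v)|\Big/
\prod_v(\|F_{a(v)}\|_\mu+\epsilon).
$$
A cut gives two folds $\phi^+,\phi^-:V\to V$, each of which is the
identity on one half and $\theta$ on the other. Cauchy--Schwarz for
\eqref{form} gives
$\Delta(a)^2\leq\Delta(a\circ\phi^+)\Delta(a\circ\phi^-)$. So if $a$
maximizes $\Delta$, then so does $a\circ\phi$ for every composition
$\phi$ of folds. Folding $\Z/6\Z$ onto $\{0,1,2\}$, then onto
$\{4,5,0\}$, and then onto $\{0,1,2\}$ sends every element to $0$.
Hence some constant map maximizes $\Delta$, and $\Delta\leq1$. Letting
$\epsilon\to0$ proves the product inequality.

The triangle inequality follows by multilinear expansion. Taking all
but one of the $F_v$ equal to $1$ gives $|\E F|\leq\|F\|_\mu$, and
H\"older's inequality gives $\|F\|_\mu\leq\|F\|_d$. Translation
invariance is inherited from the $\mu_p$, and an average over
coordinates is an average of translates.

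(ii) At one prime, conditional expectation of $\phi(z_v)$ given the
other $z_w$ preserves constants. It maps functions of mean zero to
functions of mean zero, with norm at most $p^{-\gamma}$. So the tensor
product of these operators maps the parts of $F_v$ with different
denominators $q$ to orthogonal functions, and multiplies the norm of
each part by at most $q^{-\gamma}$. Now apply Cauchy--Schwarz, and then
H\"older's inequality to the product of the other functions.
\end{proof}

\begin{Lem}
\label{moment}
Let $f:[N]\to[-1,1]$, $1\leq Q\leq N^{1/3}$ and
$\cQ'\subseteq\cQ\cap[1,Q]$. Then the function
$F(z)=\sum_{q(\xi)\in\cQ'}\hat f(\xi)e(\xi z)$ on $\Omega$ satisfies
$\|F\|_{2d}\ll Q^\epsilon$.
\end{Lem}
\begin{proof}
This estimate is from \cite{O1}, and is related to the inequalities of
Ionescu and Wainger \cite{IW}. We give a direct proof. All moduli below
lie in $\cQ$. Let $c_q$ be the Ramanujan sum, and let
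$F_q(z)=N^{-1}\sum_nf(n)c_q(z-n)$, so that $F=\sum_{q\in\cQ'}F_q$. For
$t\leq Q$ and a fixed residue $z$ modulo $t$, we claim that
\begin{equation}
\label{conditional}
\sum_{q\leq Q,\ (q,t)=1}\E_{z\bmod q}F_{tq}(z)^2\leq6\cdot4^{\omega(t)}.
\end{equation}
Indeed, $c_{tq}=c_tc_q$ and $c_t(n)=\sum_{s\mid t}\pm s\1_{s\mid n}$.
For $s\mid t$, inequality \eqref{sieve} on a progression of step $s$
gives
$$
\sum_{\substack{q(\xi)\leq Q\\ (q(\xi),t)=1}}\bigg|\frac sN
\sum_{n\equiv z\,(s)}f(n)e(-\xi n)\bigg|^2\leq
\frac{s^2}{N^2}\cdot\frac{3N}s\cdot\frac{2N}s=6.
$$
So \eqref{conditional} follows from Parseval's identity and Minkowski's
inequality.

Put $r=2d$ and expand $\E F^r$. A term $\E F_{q_1}\cdots F_{q_r}$
vanishes if some prime divides exactly one $q_i$. In the other terms,
for $I\subseteq[r]$ with $|I|\geq2$, let $t_I$ be the product of the
primes which divide $q_i$ precisely for $i\in I$. Let $\zeta_I$ range
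over the pairs $(t_I,\,z\bmod t_I)$ with $t_I\leq Q$, each pair having
mass $1/t_I$. Define $\phi_i((\zeta_I)_{I\ni i})=|F_q(z)|$ if
$q=\prod_{I\ni i}t_I$ belongs to $\cQ'$, and $\phi_i=0$ otherwise. Then
$$
\E F^r\leq\int\phi_1\cdots\phi_r.
$$
Let $\omega^*=\max_{q\leq Q}\omega(q)$ and
$B^2=6\cdot2^{(r+2)\omega^*}$. Fix any of the variables of $\phi_i$ and
integrate $\phi_i^2$ over the others. By \eqref{conditional} the result
is at most $B^2$, since there are at most $2^{r\omega^*}$ ways to
distribute the primes of $q$ among these variables.

Let $\Psi_i$ be the integral of $\phi_1\cdots\phi_i$ over the $\zeta_I$
with $\max I\leq i$. It is a function of the $\zeta_I$ with
$\min I\leq i<\max I$, and $\Psi_0=1$. We obtain $\Psi_i$ by
integrating $\Psi_{i-1}\phi_i$ over the variables with $\max I=i$.
Apply Cauchy--Schwarz in those variables. Then integrate over the
variables with $\min I=i$, on which $\Psi_{i-1}$ does not depend, and
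finally over the rest. This gives
$\int\Psi_i^2\leq B^2\int\Psi_{i-1}^2$. Hence
$\E F^r\leq\Psi_r\leq B^r$, and $B\ll Q^\epsilon$.
\end{proof}

The \emph{lift} of $f:[N]\to[-1,1]$ up to $Q$ is the real function
$$
\cL_Qf(z)=\sum_{\xi\in\Xi,\ q(\xi)\leq Q}\hat f(\xi)e(\xi z)
$$
on $\Omega$. By Lemmas \ref{norm}(ii) and \ref{moment}, the part of it
with $R<q(\xi)\leq2R$ has seminorm $O(R^{\epsilon-\gamma/d})$. Summing
over dyadic ranges, we find that for every system $\mu$ and
$1\leq R\leq Q\leq N^{1/3}$,
\begin{equation}
\label{tail}
\|\cL_Qf\|_\mu\leq C_0,\qquad\|\cL_Qf-\cL_Rf\|_\mu\ll R^{-\gamma/(2d)},
\end{equation}
where $C_0=C_0(k)\geq1$.

\section{Proofs of Theorems \ref{main} and \ref{localglobal}}

Both theorems follow from a single estimate for normal polynomials. Put
$\beta=\eta/2$, $K=1/\eta$ and $K'=k(k+2)K+k$. Choose
$\sigma=\sigma(k)>0$ so small that, with $\lambda=(2W)^{dK'\sigma}$,
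\begin{equation}
\label{sigma}
\sigma<\frac{\beta\gamma^2}{25d^2},\qquad dK'\sigma\leq1,\qquad
\lambda\bigg(1-\frac3{16W}\bigg)<1.
\end{equation}

\begin{Thm}
\label{general}
There is $C_1=C_1(k)$ with the following property. If $g$ is normal of
level $T$, $A\subseteq[N]$ is $g$-free and $\mu$ is a $g$-system, then
$$
\frac{|A|}N\leq\|\cL_{N^\beta}\1_A\|_\mu\leq
C_1\big((\|g\|^K/N)^\sigma+T^{-\sigma}\big).
$$
\end{Thm}
\begin{Rem}
The bound is asserted for every $g$-system, not only for the one
constructed in the Appendix. This is needed in \eqref{fibre}, where the
system for the rescaled polynomial is inherited from that for $g$.
\end{Rem}
\begin{proof}
The first inequality is part of Lemma \ref{norm}(i). We prove the
second by induction on $N$, for all $g$, $T$, $A$ and $\mu$ at once.
Let $U$ denote its right side. Take $C_1=C_0N_0^\sigma$, where
$N_0=N_0(k)$ is large. If $N\leq N_0$ or $\|g\|>N^\eta$, then the
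result follows from \eqref{tail}. So assume that $N>N_0$ and
$\|g\|\leq N^\eta$, and put $Q=N^\beta$. Since $U\geq N^{-\sigma}$, the
$o(1)$ terms below tend to zero as $N\to\infty$ at a rate depending
only on $k$, and not on $C_1$.

Let $I_0=(0,N/2]$ and $I_1=(N/2,N]$. For
$j=(i,r)\in\{0,1\}\times\Z/W\Z$, let $f_j$ be the indicator function of
$\{n\in A\cap I_i:\,n\equiv r\pmod W\}$, and let $F_j=2W\cL_Qf_j$. Then
$\cL_Q\1_A$ is the average of the $F_j$, so
\begin{equation}
\label{expand}
\|\cL_Q\1_A\|_\mu^d=\E_{(j_v)}\Lambda_\mu((F_{j_v})_v),
\end{equation}
where the $j_v$ are independent and uniform. Call $(j_v)$ \emph{good}
if $j_{v_0}=(0,r)$ and $j_{v_1}=(1,r+c(g))$ for some $r$. The
proportion of good assignments is $1/(4W)$.

For $b\in\cQ$ and $z\bmod b$, let $F_j^{b,z}$ be obtained from $F_j$ by
setting the coordinates at the primes $p\mid b$ equal to $z$. We first
show that
\begin{equation}
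\label{fibre}
\|F_j^{b,z}\|_\mu\leq(1+o(1))(2Wb)^{K'\sigma}U\qquad
\text{for }b\leq Q^{\gamma/2}.
\end{equation}
If $(Wb)^k\leq T$, take $g'$ and $M$ from Lemma \ref{rescale}(ii) with
$t=Wb$. Otherwise put $M=Wb$. Let $N'=\lceil N/(2M)\rceil$. Since
$M\leq W^kQ^{1/80}$, we have $N^{1/2}\leq N'<N$ and $2MN'/N=1+o(1)$.

Let $G$ be the part of $F_j^{b,z}$ with denominators at most $Q^{1/2}$.
If $\xi\in\Xi$, $q(\xi)\leq Q^{1/2}$ and $(q(\xi),b)=1$, then all the
fractions $\xi+a/b$ have denominator at most $Q$. So the coefficient of
$G$ at $\xi$ is
$$
2W\sum_{a\bmod b}\hat f_j(\xi+a/b)e(az/b)=\frac{2Wb}N
\sum_{n\equiv z\,(b)}f_j(n)e(-\xi n).
$$
The integers counted here lie in one class modulo $Wb$ and in one half
of $[N]$. Split them into $M/(Wb)$ classes modulo $M$, and write the
$s$th part as $n_s+MA_s$ with $A_s\subseteq[N']$. Form the lifts of
$\1_{A_s}$ with $N'$ in place of $N$, and let $G_s$ be the average of
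$\cL_{Q^{1/2}}\1_{A_s}$ over the coordinates $p\mid b$. Comparing
coefficients gives
\begin{equation}
\label{G}
G(w)=\frac{2MN'}N\,\E_sG_s\big(M^{-1}(w-n_s)\big).
\end{equation}
Here $M^{-1}$ is needed only at the primes $p\geq P$ with $p\nmid b$,
where it exists. In particular $\|G\|_{2d}\ll Q^\epsilon$ by Lemma
\ref{moment}. Also
$\|F_j^{b,z}\|_{2d}\leq b^{1/(2d)}\|F_j\|_{2d}$. So Lemmas
\ref{norm}(ii) and \ref{moment} give
\begin{equation}
\label{FG}
\|F_j^{b,z}-G\|_\mu\ll b^{1/(2d)}Q^{\epsilon-\gamma/(2d)}\ll
Q^{-\gamma/(5d)}=o(U).
\end{equation}

For $p\nmid b$, let $\mu_p'$ be the image of $\mu_p$ under
multiplication by $M^{-1}$. For $p\mid b$, let $\mu_p'$ be adapted to
$R_p(g')$ if $(Wb)^k\leq T$, and let $\mu_p'=\mu_p$ otherwise. By
\eqref{G}, Lemma \ref{norm}(i) and \eqref{tail},
\begin{align*}
\|G\|_\mu&\leq(1+o(1))\max_s\|G_s\|_{\mu'}\\
&\leq(1+o(1))\max_s\|\cL_{(N')^\beta}\1_{A_s}\|_{\mu'}+o(U).
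\end{align*}
If $(Wb)^k\leq T$, then Lemma \ref{rescale}(ii) shows that $\mu'$ is a
$g'$-system and that each $A_s$ is $g'$-free. By the induction
hypothesis, the last maximum is at most
$$
C_1\Big(\big(2M(Wb)^{k(k+2)K}\|g\|^K/N\big)^\sigma+
\big((Wb)^k/T\big)^\sigma\Big)\leq(2Wb)^{K'\sigma}U.
$$
If $(Wb)^k>T$, then by \eqref{tail} it is at most
$C_0\leq(Wb)^{k\sigma}U$. Together with \eqref{FG}, this proves
\eqref{fibre}.

Next we show that
\begin{equation}
\label{cancel}
\Lambda_{\mu^\circ}((F_{j_v})_v)\ll Q^{-\gamma^2/(25d)}=o(U^d)\qquad
\text{if $(j_v)$ is good}.
\end{equation}
Put $R=Q^{\gamma/(24d)}$, $D=Q^{1/2}$ and
$V'=V\setminus\{v_0,v_1\}$. For each $v\in V'$ in turn, replace
$F_{j_v}$ by $2W\cL_Rf_{j_v}$. By Lemmas \ref{norm}(ii) and
\ref{moment}, the total error is $O(R^{-\gamma}Q^\epsilon)$. Expanding
these functions into characters gives at most $R^{2d}$ terms, with
coefficients $O(1)$, of the form
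$$
J=\int F(z_{v_0})F'(z_{v_1})\prod_{v\in V'}e(\xi^{(v)}z_v)\,
d\bigotimes_p\mu_p^\circ,
$$
where $F=F_{j_{v_0}}$ and $F'=F_{j_{v_1}}$. Let $b\leq R^d$ be the
least common denominator of the $\xi^{(v)}$, and let
$\zeta=\sum_{v\in V'}\xi^{(v)}$. Define
$$
\pi_p(t)=\int\1_{z_{v_1}-z_{v_0}=t}\prod_{v\in V'}
e\big(\xi_p^{(v)}(z_v-z_{v_0})\big)\,d\mu_p^\circ(z).
$$
These measures satisfy the hypotheses of Lemma \ref{kernel}. Indeed,
they are supported on $R_p(g)$, and for $p\nmid b$ the measure $\pi_p$
is the law of $z_{v_1}-z_{v_0}$, whose nontrivial Fourier coefficients
are at most $p^{-\gamma}$ by mixing.

By translation invariance, $z_{v_0}$ is uniform and independent of the
differences $z_v-z_{v_0}$. Writing $\hat F,\hat F'$ for the Fourier
coefficients on $\Omega$, we therefore have
$$
J=\sum_{\xi\in\Xi}\tilde\pi(\xi)\hat F(-\xi-\zeta)\hat F'(\xi).
$$
Since $|\tilde\pi(\xi)|\leq b\,q(\xi)^{-\gamma}$, the terms with
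$q(\xi)>D$ contribute $O(bD^{-\gamma})$ by \eqref{sieve}. If
$q(\xi)\leq D$, then $q(\xi+\zeta)\leq Q$, so
$$
\hat F(-\xi-\zeta)\hat F'(\xi)=4W^2\hat f_1(-\xi)\hat f_2(\xi),
$$
where $f_1(n)=f_{j_{v_0}}(n)e(\zeta n)$ and $f_2=f_{j_{v_1}}$. As $A$
is $g$-free and the assignment is good, Lemma \ref{kernel} applies to
this pair. Hence $J\ll bD^{-\gamma/2}$. The sum of all the terms is
$\ll R^{3d}Q^{-\gamma/4}=Q^{-\gamma/8}$, and \eqref{cancel} follows.

We now combine the two estimates. By Lemma \ref{norm}(i) and
\eqref{fibre} with $b=1$, every assignment satisfies
$$
|\Lambda_\mu((F_{j_v})_v)|\leq(\lambda+o(1))U^d.
$$
For a good assignment, expand the identity
$$
\bigotimes_{P\leq p\leq Q}(1-\tau_p)\mu_p^\circ=
\bigotimes_{P\leq p\leq Q}(\mu_p-\tau_p\mu_p^*).
$$
In the term which uses $\mu_p^*$ at exactly the primes $p\mid b$, fix
the coordinates at these primes and apply Lemma \ref{norm}(i). We
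obtain
$$
|\Lambda_\mu((F_{j_v})_v)|\leq|\Lambda_{\mu^\circ}((F_{j_v})_v)|+
\sum_{b\in\cQ,\ b>1}b^{-4}\max_{j,z}\|F_j^{b,z}\|_\mu^d.
$$
For $b>Q^{\gamma/2}$ we use
$\|F_j^{b,z}\|_\mu^d\leq b\|F_j\|_d^d\ll bQ^\epsilon$, and these $b$
contribute $O(Q^{\epsilon-\gamma})=o(U^d)$. For the other $b$,
\eqref{fibre} and \eqref{sigma} give
$\|F_j^{b,z}\|_\mu^d\leq(1+o(1))\lambda bU^d$. Since
$\sum_{b>1}b^{-3}<1/4$, it follows from \eqref{cancel} that a good
assignment contributes at most $(\lambda/4+o(1))U^d$. So by
\eqref{expand} and \eqref{sigma},
$$
\|\cL_Q\1_A\|_\mu^d\leq\bigg(\lambda\Big(1-\frac3{16W}\Big)+o(1)\bigg)
U^d\leq U^d,
$$
provided that $N_0$ is large enough. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $g$ and $M$ from Lemma \ref{rescale}(i), and let $A\subseteq[N]$
be $h$-free. Each of the $M$ residue classes of $A$ modulo $M$ rescales
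to a $g$-free subset of $[\lceil N/M\rceil]$. A $g$-system exists by
Lemma \ref{laws}. So for $M\leq N$, Theorem \ref{general} with
$T=\infty$ gives
$$
|A|\ll(\|g\|^KM/N)^\sigma N.
$$
For $M>N$ this bound is trivial. Finally,
$\|g\|^KM\ll\|h\|^{(3k+1)K+1}\leq\|h\|^{K'}$, and $K'\sigma\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localglobal}]
The multiples of $m(h)$ give the lower bound. Under either hypothesis,
one of $\pm h$ is normal of level $m(h)/2$. The upper bound follows
from Lemma \ref{laws} and Theorem \ref{general} on letting
$N\to\infty$.
\end{proof}

\section*{Appendix:\ Construction of the Adapted Measures}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Lemma \ref{laws} by the marked-block construction of
\cite[Sections 2 and 3]{O1}, with hexagons as blocks and with the edge
weights of \cite{O2}. Let $p>k$ be a large prime, and put
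$$
\rho(t)=|\{x\in\F_p:\,g(x,0)=t,\ \partial_xg(x,0)\neq0\}|.
$$
Since $g$ is normal, $g(x,0)$ has degree between $1$ and $k$ modulo
$p$. So $0\leq\rho\leq k$, $\rho$ is supported on $R_p(g)$, and the
derivative vanishes at fewer than $k$ points. Weil's bound \cite{Weil}
says that $|\sum_xe(ag(x,0)/p)|\leq(k-1)\sqrt p$ for $p\nmid a$. Hence
the operator on $L^2(\F_p)$ with kernel $\rho(z'-z)-1$ has norm
$O(p^{-1/2})$.

Consider a directed graph on $O(1)$ vertices, with no loops and with at
most one edge on each unordered pair. For independent uniform $z_u$ we
have
\begin{equation}
\label{count}
\E\prod_{u\to u'}\rho(z_{u'}-z_u)=1+O(p^{-1/2}).
\end{equation}
Indeed, we may replace the factors by $1$ one at a time. Once all
variables except $z_u,z_{u'}$ are fixed, the other factors form a
bounded function of $z_u$ times a bounded function of $z_{u'}$.

Suppose further that every edge joins one of two disjoint lists of
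variables $Y,Y'$ to the other, and let $\Gamma(Y,Y')$ be the product in
\eqref{count}. Then
\begin{equation}
\label{op}
\|\Gamma-1\|_{\rm op}\ll p^{-1/8}.
\end{equation}
To see this, note that the fourth power of the norm is at most
$\E\prod_{a,b\in\{0,1\}}(\Gamma(Y_a,Y_b')-1)$, where the four lists are
independent. This expands into sixteen averages of the form
\eqref{count}, whose main terms cancel.

For $x\in\Z/6\Z$ put $x^+=x+2(-1)^x$. The map $x\mapsto x^+$ commutes
with the reflections $x\mapsto2r-1-x$, and neither it nor its square
has a fixed point. Let $H(x,x')$ be $2$ if $x-x'=\pm1$, $1$ if
$x-x'=3$, and $0$ otherwise. For an arc and its reflection $\theta$,
\begin{equation}
\label{hexagon}
\big(H(x,\theta x')\big)_{x,x'\in\{r,r+1,r+2\}}=
\begin{pmatrix}2&0&1\\0&1&0\\1&0&2\end{pmatrix}\succeq{\rm Id},
\end{equation}
where $\succeq$ means that the difference is positive semidefinite.

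Let $S\subseteq[129]$ with $s=|S|\leq65$. The \emph{address} $\bar v$
of $v\in V$ is obtained by deleting the coordinates in $S$. Join two
addresses by an edge $u\to u'$ if $u_i'=u_i^+$ for at least $65$
coordinates $i\notin S$. There are no loops, and there are no opposite
edges because $2\cdot65>129$. If $s\leq64$ then
$\bar v_0\to\bar v_1$, while if $s=65$ there are no edges at all.

To each address $u$ attach a list $(Y_{u,j})_{j\in[3^s]}$ of
independent uniform elements of $\F_p$. To each $v\in V$ attach an
independent uniform index $j_v\in[3^s]$. Put
$H_S(v,v')=H(v_i,v_i')$ if $v$ and $v'$ differ in exactly one
coordinate $i$ and $i\in S$, and put $H_S(v,v')=0$ otherwise. Define
\begin{align*}
I_S(Y)&=\prod_{u\to u'}\ \prod_{j,j'\in[3^s]}
\rho(Y_{u',j'}-Y_{u,j}),\\
w_S(j)&=\exp\bigg(\sum_{\{v,v'\}}H_S(v,v')\1_{j_v=j_{v'}}\bigg),
\end{align*}
and define a measure $\nu_S$ on $\F_p^V$ by
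$$
\int\Phi\,d\nu_S=\E_Y\E_j\,I_S(Y)w_S(j)
\Phi\big((Y_{\bar v,j_v})_{v\in V}\big).
$$
We have $0\leq I_S\ll1$ and $1\leq w_S\ll1$. Each $\nu_S$ is invariant
under simultaneous translation and under all the reflections. By
\eqref{count}, $\nu_\varnothing$ has mass $1+O(p^{-1/2})$. Put
$$
\nu^\circ=\sum_{|S|\leq64}p^{-|S|/16}\nu_S,\qquad
\nu^*=\sum_{|S|=65}p^{-65/16}\nu_S,\qquad\nu=\nu^\circ+\nu^*.
$$
Let $\mu^\circ,\mu^*,\mu$ be the corresponding probability measures.
Then $\mu=(1-\tau)\mu^\circ+\tau\mu^*$ with $\tau\ll p^{-65/16}$, so
$\tau\leq p^{-4}$ for large $p$. Also $z_{v_1}-z_{v_0}\in R_p(g)$ on
the support of $\mu^\circ$. It remains to check reflection positivity
and mixing.

Fix a cut in the coordinate $i$ and a real function $\Phi$ on
$\F_p^{V_+}$. The form \eqref{form} for $\nu_S$ is symmetric. Let
$\cB_S$ be its value at $(\Phi,\Phi)$.

Suppose that $i\in S$. Write $j=(j_v)_{v\in V_+}$ and
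$j'=(j_{\theta v})_{v\in V_+}$. Then
$$
w_S(j,j')=w_+(j)w_+(j')\exp\bigg(\sum_{v,v'\in V_+}
H_S(v,\theta v')\1_{j_v=j'_{v'}}\bigg),
$$
where $w_+\geq1$ comes from the pairs inside one half. The matrix
$(H_S(v,\theta v'))$ is a direct sum of copies of \eqref{hexagon}.
Write it as ${\rm Id}$ plus a positive semidefinite matrix. The
exponential then becomes the entrywise product of two matrices in
$(j,j')$. The first is $\prod_v\exp(\1_{j_v=j_v'})$, which is
$\succeq{\rm Id}$ because each of its tensor factors is. The second is
the entrywise exponential of a Gram matrix, so it is positive
semidefinite with diagonal entries at least $1$. By the Schur product
theorem, $(w_S(j,j'))\succeq{\rm Id}$. Since $v$ and $\theta v$ have
the same address, we conclude that
\begin{equation}
\label{marked}
\cB_S\gg\E_Y\E_j\,I_S(Y)\Phi\big((Y_{\bar v,j_v})_{v\in V_+}\big)^2
\qquad(i\in S).
\end{equation}

Suppose that $i\notin S$. Then $H_S$ vanishes on pairs which cross the
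cut, and the lists split into two families $Y_+,Y_-$, which we identify
by $\theta$. Write $I_S=I_+(Y_+)I_+(Y_-)\Gamma(Y_+,Y_-)$, where
$\Gamma$ is the product over the crossing edges. Then
$\cB_S=\E\,G(Y_+)G(Y_-)\Gamma(Y_+,Y_-)$, where
$$
G(Y_+)=I_+(Y_+)\,\E_j\,w_+(j)
\Phi\big((Y_{\bar v,j_v})_{v\in V_+}\big).
$$
If $s=65$, then $\Gamma=1$ and $\cB_S\geq0$. If $s\leq64$, then
\eqref{op} and Cauchy--Schwarz give
$$
\cB_S\geq-O(p^{-1/8})\,\E_{Y_+}\E_j\,I_+(Y_+)
\Phi\big((Y_{\bar v,j_v})_{v\in V_+}\big)^2.
$$
Above each address for $S\cup\{i\}$ lie three lists of $Y_+$.
Concatenating them gives independent uniform lists of length $3^{s+1}$.
Under this identification, every factor of $I_{S\cup\{i\}}$ is a factor
of $I_+$, and the other factors of $I_+$ are bounded. So
$I_+\ll I_{S\cup\{i\}}$. Moreover, each choice of old indices on $V_+$
is one of the $O(1)$ choices of new indices. Hence \eqref{marked} yields
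$$
\cB_S\geq-O(p^{-1/8})\,\cB_{S\cup\{i\}},
$$
and so $\cB_S+p^{-1/16}\cB_{S\cup\{i\}}\geq0$ for large $p$. Pairing
$S$ with $S\cup\{i\}$, we get $\sum_Sp^{-|S|/16}\cB_S\geq0$. Thus $\mu$
is reflection positive.

Finally, let $\nu'$ be $\nu$ or $\nu^\circ$. Let $\phi$ have mean zero
and $\|\phi\|_2=1$. Let $\Phi$ be a function of $z'=(z_w)_{w\neq v}$
with $\|\Phi\|_{L^2(\nu')}=1$. The components with $S\neq\varnothing$
have total mass $O(p^{-1/16})$, and $z_v$ is uniform in each of them.
By Cauchy--Schwarz, they contribute $O(p^{-1/32})$ to
$\int\phi(z_v)\Phi\,d\nu'$.

The density of $\nu_\varnothing$ is $I'(z')\Gamma(z_v,z')$, where
$\Gamma$ is the product over the edges at $v$. By \eqref{op}, the set
$E$ of $z'$ with $\E_{z_v}\Gamma(z_v,z')<1/2$ has uniform measure
$O(p^{-1/4})$. Since the density is bounded, Cauchy--Schwarz shows that
$z'\in E$ contributes $O(p^{-1/8})$. Outside $E$ we have
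$$
\E\,\1_{E^c}(I')^2|\Phi|^2\ll\E\,I'\Gamma|\Phi|^2\leq1.
$$
As $\phi$ has mean zero, we may replace $\Gamma$ by $\Gamma-1$ in this
part, and \eqref{op} bounds its contribution by $O(p^{-1/8})$. So
$\int\phi(z_v)\Phi\,d\nu'\ll p^{-1/32}$. The mass of $\nu'$ is
$1+O(p^{-1/16})$ and $\gamma<1/32$, so $\mu$ and $\mu^\circ$ are mixing
for large $p$. All the constants depend only on $k$, and Lemma
\ref{laws} follows. \qed

\end{document}
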